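\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cat}{Cat}
\DeclareMathOperator{\tr}{tr}

\begin{document}


\title{Enumerating meandric systems with a high density of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of meandric systems on $2n$ points with $n-r$ loops. Fukuda and Nechita described its generating function for fixed $r$. We determine its asymptotic behavior, with relative error $O(1/n)$, uniformly in the linear range $0\le r\le n/35$, and we show that the meander polynomials have critical exponent $3/2$ for every loop weight $q\ge 64$. The main ingredient is a growth estimate for irreducible meandric systems, obtained with free semicircular variables. For fixed $r$, we show that the polynomials of Fukuda and Nechita have even integer coefficients and degree exactly $3r-3$. We also settle a conjecture of Di Francesco, Golinelli and Guitter: their closed form holds for every $r$, but the integrality they predicted fails at $r=7$.
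\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the enumeration of meandric systems by their number of loops. A \emph{meandric system} of order $n$ is a pair of non-crossing pairings of $2n$ points on a line, drawn as arcs above and below the line. The arcs close up into disjoint loops, and $M_n^{(k)}$ denotes the number of systems with $k$ loops. We call $r=n-k$ the \emph{defect}. Systems of defect zero are counted by the Catalan number $\cat_n$. At the other extreme, the asymptotic behavior of the meander numbers $M_n^{(1)}$ is a well-known open problem, which we do not address.

Di Francesco, Golinelli and Guitter \cite[Equation (2.4)]{DGG97} conjectured that, for $r\ge1$,
\begin{equation}\label{eq:DGG}
M_n^{(n-r)}=\frac{2^r\,(2n)!}{r!\,(n+2r)!\,(n-r-1)!}\,Q_r(n),
\end{equation}
where $Q_r$ is a monic polynomial of degree $2r-2$ with integer coefficients. They predicted its next two coefficients and reported proofs for $r\le3$. The \emph{meander polynomials} $m_n(q)=\sum_kM_n^{(k)}q^k$ are expected to behave like $c(q)R(q)^{2n}n^{-\alpha(q)}$, and the numbers \eqref{eq:DGG} have been used to expand $R(q)$ formally at $q=\infty$, see \cite{DGG96,DG05}.

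The best general result we know of is due to Fukuda and Nechita \cite[Theorem 5.6]{FN19}. For each $r\ge1$, with $t=w/(1+w)^2$,
\begin{equation}\label{eq:FN}
\sum_{n>r}M_n^{(n-r)}t^n=\frac{w^{r+1}(1+w)}{(1-w)^{2r-1}}\,\tilde P_r(w),
\end{equation}
where $\tilde P_r$ is a polynomial of degree at most $3r-3$. This gives the asymptotics for fixed $r$ provided that $\tilde P_r(1)\neq0$, which they checked for $r\le6$. They left open the integrality of $\tilde P_r$ and the relation with \eqref{eq:DGG}. Later work has treated other families: systems with a shallow side \cite{GNP20,FN21}, meanders with a fixed number of minimal arcs \cite{DGZZ20}, and uniformly random systems \cite{FT23,BGP23}.

Our main result allows $r$ to grow linearly with $n$ (see Theorem \ref{thm:uniform} for the functions involved).

\begin{theorem}\label{thm:A}
There are real-analytic functions $\phi$ and $\psi>0$ on $[0,1/35]$ such that, as $n\to\infty$ and uniformly for $0\le r\le n/35$,
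\begin{equation}\label{eq:main}
M_n^{(n-r)}=\cat_n\frac{(2n)^r}{r!}\,\psi(r/n)\,e^{n\phi(r/n)}\bigl(1+O(1/n)\bigr).
\end{equation}
They satisfy $\psi(0)=1$ and $\phi(\lambda)=\frac12\lambda^2-\frac76\lambda^3+O(\lambda^4)$. Moreover, uniformly for $q\ge64$,
\begin{equation}\label{eq:mainq}
m_n(q)=c(q)\,R(q)^{2n}\,n^{-3/2}\bigl(1+O(1/n)\bigr),
\end{equation}
where $c(q)$ and $R(q)/\sqrt q$ are positive real-analytic functions of $1/q\in[0,1/64]$.
\end{theorem}

In particular, the large $q$ expansion of $R$ converges near $q=\infty$. We do not expect the constants $1/35$ and $64$ to be optimal, but restrictions of this kind are necessary (Remark \ref{rem:sharp}). For fixed $r$ we obtain exact statements (see Theorems \ref{thm:GF} and \ref{thm:closed} and Section \ref{sec:explicit}).

\begin{theorem}\label{thm:B}
Let $r\ge1$.
\begin{enumerate}
\item The polynomial $\tilde P_r$ has even integer coefficients and degree exactly $3r-3$, and $\tilde P_r(1)=2^r\cat_{r-1}$.
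\item Formula \eqref{eq:DGG} holds for all $n>r$, with a monic polynomial $Q_r$ of degree $2r-2$ whose next two coefficients are those predicted in \cite{DGG97}.
\item The coefficients of $Q_r$ lie in $2^{1-\omega(r)}\mathbb Z$, where $\omega(r)$ is the number of ones in the binary expansion of $r$. Those of $Q_7$ are not all integers.
\end{enumerate}
\end{theorem}

Like \cite{FN19}, we use the irreducible systems of Lando and Zvonkin \cite{LZ93}, graded by the defect. Only finitely many of them matter when $r$ is fixed, and Theorem \ref{thm:B} follows from short manipulations of one functional equation. When $r$ is proportional to $n$, they all contribute, and one has to show that their generating series converges beyond a saddle point. For this we contract loops of length four to single arcs and bound the resulting diagrams by moments of semicircular variables. Comments on related methods are at the end of Section \ref{sec:uniform}.

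Section \ref{sec:irred} recalls the decomposition into irreducible systems, and Section \ref{sec:fixed} applies it for fixed $r$. The growth estimate is proved in Section \ref{sec:growth} and the asymptotic results in Section \ref{sec:uniform}. Section \ref{sec:explicit} contains the explicit coefficients and the counterexample.

\section{Irreducible meandric systems and Lagrange inversion}\label{sec:irred}

This section fixes notation and recalls, with short proofs, the facts we need from \cite{LZ93,DGG97,Nic16,FN19}. We identify a loop with the set of its points on the line, and call their number its \emph{length}. The points of a system of order $n$ cut the line into $2n+1$ \emph{gaps}. The empty system is allowed and has order $0$.

\begin{definition}
A system of order $m\ge1$ is \emph{irreducible} if no non-empty proper subinterval of $\{1,\ldots,2m\}$ is a union of loops.
\end{definition}

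For an arbitrary system, take the finest non-crossing partition of its points whose blocks are unions of loops. We call the restrictions of the system to these blocks its \emph{pieces}. Each piece is irreducible, since otherwise its block could be split. Conversely, an irreducible system has a single piece, because every non-crossing partition has a block which is an interval.

\begin{proposition}\label{prop:LZ}
Give each loop a weight depending only on its length, and each system the product of the weights of its loops. Let $B(x)$ be the weighted generating series of all systems by order, and $N(z)-1$ that of the irreducible ones. Then
\begin{equation}\label{eq:LZ}
B(x)=N\bigl(xB(x)^2\bigr),\qquad [x^n]B(x)=\frac1{2n+1}[z^n]N(z)^{2n+1}.
\end{equation}
The same holds if both series are restricted to systems whose pieces have order at most $L$.
\end{proposition}

\begin{proof}
A non-empty system is obtained in a unique way from an irreducible one, the piece containing the first point, by inserting an arbitrary system after each of its points. The other pieces are those of the inserted systems. This gives the first identity. Hence $u=vB(v^2)$ satisfies $u=vN(u^2)$, and Lagrange inversion for $[v^{2n+1}]u$ gives the second.
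\end{proof}

Let $I_{m,s}$ be the number of irreducible systems of order $m$ and defect $s$. The bounds on $m$ in the next lemma are from \cite[Proposition 4.3]{FN19}.

\begin{lemma}\label{lem:support}
Let $m\ge2$. An irreducible system of order $m$ has no loop of length two. The number $I_{m,s}$ is even, and it vanishes unless $s+1\le m\le2s$. Moreover, $I_{2s,s}>0$ for all $s\ge1$.
\end{lemma}

\begin{proof}
If $\{i,j\}$ is a loop with $i<j$, then $[i,j]$ and $[i+1,j-1]$ are unions of loops, and one of them is non-empty and proper. So an irreducible system has between $1$ and $m/2$ loops, that is, $s+1\le m\le 2s$. Reflection in the line fixes only systems of defect zero, so $I_{m,s}$ is even.

For the last claim, draw half-circles on the diameters $[2i,2i+3]$, $1\le i\le s$, alternately above and below the line. They are disjoint. Replace each by the boundary of a thin neighborhood of it. We get $s$ loops of length four. An interval containing one of these loops meets the neighboring loops, so the system is irreducible.
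\end{proof}

Give a loop of length $2\ell$ the weight $y^{\ell-1}$, so that a system of defect $r$ has weight $y^r$. From now on, $B(x,y)$ and $N(z,y)$ refer to this weight. Thus
\[
N(z,y)=1+z+J(z,y),\qquad J(z,y)=\sum_{s\ge1}\sum_{m=s+1}^{2s}I_{m,s}z^my^s,
\]
and
\begin{equation}\label{eq:lagrange}
M_n^{(n-r)}=\frac1{2n+1}[z^ny^r]N(z,y)^{2n+1}.
\end{equation}
Sums over $(m,s)$ below have the same range as in $J$. A system with one loop is irreducible, so $I_{2,1}=2$, $I_{3,2}=8$ and $I_{4,3}=42$ are meander numbers.

\section{Counting meandric systems with a fixed defect}\label{sec:fixed}

We start with a recursion for the polynomials $\tilde P_r$, which also gives a new proof of \eqref{eq:FN}.

\begin{theorem}\label{thm:GF}
Define power series $\tilde P_r(w)$ by \eqref{eq:FN}, and let $P=\sum_{r\ge1}\tilde P_r(w)\tau^r$. Then
\begin{equation}\label{eq:rec}
P=w^2P^2+\sum_{m,s}I_{m,s}\,\tau^sw^{m-s-1}(1-w)^{2s-2}\bigl(1+w(1-w)P\bigr)^{2m}.
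\end{equation}
Each $\tilde P_r$ is a polynomial with even integer coefficients, of degree $3r-3$ and with leading coefficient $I_{2r,r}$. Its value at $w=1$ is $2^r\cat_{r-1}$.
\end{theorem}

\begin{proof}
Put $t=w/(1+w)^2$, $\tau=yw/(1-w)^2$ and $\beta=w(1-w)P$. The Catalan series is $B(t,0)=1+w$, so \eqref{eq:FN} says that $B(t,y)=(1+w)(1+\beta)$. Then $tB^2=w(1+\beta)^2$, and \eqref{eq:LZ} becomes
\[
(1-w)\beta=w\beta^2+J\bigl(w(1+\beta)^2,y\bigr).
\]
Division by $w(1-w)^2$ gives \eqref{eq:rec}.

The coefficient of $\tau^r$ on the right of \eqref{eq:rec} involves only $\tilde P_1,\ldots,\tilde P_{r-1}$. By induction and Lemma \ref{lem:support}, $\tilde P_r\in2\mathbb Z[w]$. Assume that $\deg\tilde P_i=3i-3$ for $i<r$. The term $w^2P^2$ contributes a polynomial of degree at most $3r-4$. A term of the sum with $j$ factors $w(1-w)\tilde P_{r_i}$, where $r_1+\cdots+r_j=r-s$, has degree at most
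\[
(m+s-3)+3(r-s)-j=3r-3-(2s-m)-j.
\]
This equals $3r-3$ only for $j=0$, $s=r$ and $m=2r$. So the coefficient of $w^{3r-3}$ is $I_{2r,r}>0$. At $w=1$, equation \eqref{eq:rec} reads $P=P^2+2\tau$, whose solution is $\sum_{r\ge1}\cat_{r-1}(2\tau)^r$.
\end{proof}

\begin{remark}
The series in \cite{FN19} record two more statistics $a,b$. Composing the two identities of \cite[Corollary 5.2]{FN19} gives \eqref{eq:LZ} for these refined series. Hence \eqref{eq:rec} holds for them, with each $I_{m,s}$ replaced by an integer polynomial in two more variables. So the refined polynomials $P_{r,a,b}$ also have integer coefficients, as conjectured in \cite[Remark 5.5]{FN19}.
\end{remark}

We turn to the numbers themselves. Write $(x)_j=x(x-1)\cdots(x-j+1)$.

\begin{theorem}\label{thm:closed}
For $n>r\ge1$, formula \eqref{eq:DGG} holds with
\begin{equation}\label{eq:Q}
Q_r(n)=\frac{r!}{2^r}\sum_{k=1}^r\ \sum_{m=r+k}^{2r}\frac{[z^my^r]J^k}{k!}\,(n-r-1)_{m-r-1}\,(n+2r)_{2r+k-m-1}.
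\end{equation}
This polynomial is monic of degree $2r-2$, and its coefficients lie in $2^{1-\omega(r)}\mathbb Z$.
\end{theorem}

\begin{proof}
Expand $N^{2n+1}=\sum_k\binom{2n+1}{k}J^k(1+z)^{2n+1-k}$ in \eqref{eq:lagrange}. By Lemma \ref{lem:support}, $[z^my^r]J^k$ vanishes unless $1\le k\le r$ and $r+k\le m\le2r$. Therefore
\begin{equation}\label{eq:sum}
M_n^{(n-r)}=\sum_{k=1}^r\ \sum_{m=r+k}^{\min(2r,n)}\frac{[z^my^r]J^k}{k!}\cdot\frac{(2n)!}{(n-m)!\,(n+m+1-k)!}.
\end{equation}
This is equivalent to \eqref{eq:Q}, since $(n-r-1)_{m-r-1}=0$ when $r<n<m$. The terms of index $k$ in \eqref{eq:Q} have degree at most $r+k-2$. There is one term with $k=r$, and it is monic because $[z^{2r}y^r]J^r=2^r$.

As $r!/k!$ is an integer, only powers of $2$ occur in the denominators. Let $v_2$ be the $2$-adic valuation. The coefficients of $J^k$ are divisible by $2^k$, and $v_2(k!)=k-\omega(k)$. So each scalar factor in \eqref{eq:Q} has valuation at least $\omega(k)-\omega(r)\ge1-\omega(r)$.
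\end{proof}

\section{Growth of irreducible meandric systems}\label{sec:growth}

In this section we show that $N(z,y)$ converges at the point
\[
z_0=0.923,\qquad y_0=1/64.
\]
An irreducible system can have many loops only if many of them have length four. We therefore consider the series $B_*$ and $N_*$ of Proposition \ref{prop:LZ} in which loops of length four have weight $4$ and all other loops have weight $1$.

\begin{lemma}\label{lem:marked}
The series $B_*$ converges at $x_0=4/81$.
\end{lemma}

\begin{proof}
A \emph{marked system} is a system in which some of the loops of length four are marked. If it has order $n$ and $j$ marks, its weight is $3^jx^n$, so $B_*$ is the generating series of marked systems. Let $U(x)$ be the generating series of marked systems with a distinguished gap which is not spanned by any lower arc. The leftmost gap is of this kind, so $B_*\preceq U$, where $\preceq$ denotes coefficientwise inequality. We shall show that $U(x_0)\le7/4$.

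\emph{Step 1: contracting the marked loops.} Consider a loop on the points $p_1<p_2<p_3<p_4$. Up to reflection in the line, its upper arcs are $(p_1,p_4),(p_2,p_3)$ and its lower arcs are $(p_1,p_2),(p_3,p_4)$. The disc it bounds meets the line in $[p_1,p_2]\cup[p_3,p_4]$, and no lower arc joins these two segments. Thus the contents of the disc, with the gap separating the two segments, form an object counted by $U$.

In a marked system, the outermost marked loops bound disjoint discs. Shrink each of these discs to a single arc joining its two segments. This arc lies above the line in the case just described, and below it in the reflected case. The result is a \emph{skeleton}, by which we mean a row of points, each of type $o$, $+$ or $-$, together with
\begin{itemize}
\item an upper non-crossing pairing of the points of types $o$ and $+$, and
\item a lower non-crossing pairing of the points of types $o$ and $-$,
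\end{itemize}
in which paired points have the same type. Let $K_n(x,v)$ be the total weight of the skeletons with $2n$ points, where points of type $o$ have weight $\sqrt x$ and the others have weight $\sqrt v$. Put $\Psi(x,v)=\sum_{n\ge0}(2n+1)K_n(x,v)$.

A marked system is determined by its skeleton and the contents of the discs. A gap spanned by no lower arc lies outside all the discs, so it is one of the gaps of the skeleton. Hence
\begin{equation}\label{eq:U}
U(x)\preceq\Psi\bigl(x,3x^2U(x)\bigr).
\end{equation}

\emph{Step 2: counting skeletons.} Let $\sigma,\sigma'$ be free standard semicircular elements in a von Neumann algebra with a tracial state $\tr$. By the free Wick formula \cite{NS06}, the trace of a word in $\sigma,\sigma'$ is the number of non-crossing pairings which join equal letters. So $K_n(x,v)=(\tr\otimes\tr)\bigl((T_++T_-)^{2n}\bigr)$ for $x,v\ge0$, where
\[
T_+=\tfrac12\sqrt x\,\sigma\otimes\sigma+\sqrt v\,\sigma'\otimes1,\qquad
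T_-=\tfrac12\sqrt x\,\sigma\otimes\sigma+\sqrt v\,1\otimes\sigma'.
\]
These self-adjoint operators have the same distribution. The triangle inequality in the non-commutative $L^{2n}$ norm gives $K_n\le(\tr\otimes\tr)((2T_+)^{2n})$. In $T_+$, the second tensor factor involves only $\sigma$, which we may regard as a real random variable $\xi$ with the semicircle law. Given $\xi$, the operator $2T_+$ is semicircular with variance $x\xi^2+4v$. Thus
\begin{equation}\label{eq:K}
K_n(x,v)\le\cat_n\,\mathbb E\bigl[(x\xi^2+4v)^n\bigr].
\end{equation}

\emph{Step 3: closing the inequality.} Let $v_0=1/16-x_0=17/1296$. Write $\xi=2\cos\theta$, where $\theta$ has density $\frac2\pi\sin^2\theta$ on $[0,\pi]$. For $t=x_0\xi^2+4v_0$ we have $\sqrt{1-4t}=\frac89\sin\theta$. Also,
\[
\sum_{n\ge0}(2n+1)\cat_nt^n=\frac2{\sqrt{1-4t}}-\frac2{1+\sqrt{1-4t}},\qquad
\mathbb E\frac1{\sin\theta}=\frac4\pi,\qquad \mathbb E\sin\theta=\frac8{3\pi}.
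\]
By \eqref{eq:K} and Jensen's inequality,
\[
\Psi(x_0,v_0)\le\frac9\pi-\frac2{1+64/(27\pi)}<1.73<\frac74 .
\]
Let $U_d$ be the truncation of $U$ at degree $d$. Then $U_0=1$, and \eqref{eq:U} gives $U_{d+1}\preceq\Psi(x,3x^2U_d)$. Since $3x_0^2\cdot\frac74=\frac{84}{6561}<v_0$, induction yields $U_d(x_0)\le7/4$ for all $d$.
\end{proof}

\begin{proposition}\label{prop:domain}
The series $N(z,y)$ converges absolutely on
\[
\mathcal D=\{(z,y)\in\mathbb C^2:\ |z^2y|<z_0^2y_0,\ |zy|<z_0y_0\}.
\]
\end{proposition}

\begin{proof}
All coefficients being non-negative, \eqref{eq:LZ} and Lemma \ref{lem:marked} show that $N_*$ converges at $x_0B_*(x_0)^2$. In order $2$ there are $2$ systems with two loops and $2$ with one loop. In order $3$ there are $5$, $12$ and $8$ systems with three, two and one loops. Hence
\[
B_*(x_0)\ge1+x_0+10x_0^2+61x_0^3>1.081,
\]
so $16x_0B_*(x_0)^2>z_0$ and $N_*(z_0/16)<\infty$.

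Take an irreducible system of order $m\ge2$ with $k$ loops, $f$ of which have length four. By Lemma \ref{lem:support}, $2m\ge4f+6(k-f)$, that is, $3k\le m+f$. Therefore
\[
z_0^my_0^{m-k}=z_0^m4^{3k-3m}\le(z_0/16)^m4^f,
\]
and $J(z_0,y_0)\le N_*(z_0/16)<\infty$. Finally, each monomial of $J$ can be written as $z^my^s=(z^2y)^{m-s}(zy)^{2s-m}$, with non-negative exponents.
\end{proof}

\section{Counting meandric systems with a growing defect}\label{sec:uniform}

We now estimate \eqref{eq:lagrange} by the saddle point method. The saddle point equation $2z\,\partial_zN=N$ can be written as
\begin{equation}\label{eq:saddle}
\Phi(z,y):=z+\sum_{m,s}(2m-1)I_{m,s}z^my^s=1.
\end{equation}

\begin{lemma}\label{lem:saddle}
For each $y\in[0,y_0]$, equation \eqref{eq:saddle} has a unique positive solution $\zeta(y)$, and $(\zeta(y),y)\in\mathcal D$. The function $\zeta$ extends holomorphically to a neighborhood of $[0,y_0]$.
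\end{lemma}

\begin{proof}
Clearly $\zeta(0)=1$. For $0<y\le y_0$, put $z_1=z_0\sqrt{y_0/y}$. Then $(z,y)\in\mathcal D$ for $0\le z<z_1$. On this interval $\Phi$ increases from $0$ to a limit which is at least
\[
z_1+6yz_1^2\ge z_0+6y_0z_0^2>1.002 .
\]
This gives the solution. Since $\partial_z\Phi\ge1$ there, the implicit function theorem applies.
\end{proof}

Let $\Sigma(y)$ be the Hessian at the origin of $(u,v)\mapsto\log N(\zeta(y)e^u,ye^v)$. With $N$ and its derivatives evaluated at $(\zeta(y),y)$, define
\[
G(y)=\log\frac{N^2}{4\zeta},\qquad H(y)=\frac{N}{4\sqrt{\Sigma_{11}}},\qquad
\rho(y)=yG'(y),\qquad \kappa(y)=\frac{\rho'(y)}{G'(y)}.
\]
By \eqref{eq:saddle}, $G'=2\partial_yN/N>0$. At $y=0$ we have $N=2$ and $\Sigma_{11}=1/4$, so
\[
G(0)=0,\qquad G'(0)=\rho'(0)=2,\qquad H(0)=\kappa(0)=1.
\]
For $y>0$, $\Sigma$ is the covariance matrix of a probability law on $\mathbb Z^2$ which charges $(0,0)$, $(1,0)$ and $(2,1)$, so it is positive definite. All four functions are holomorphic near $[0,y_0]$.

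\begin{lemma}\label{lem:rho}
On $[0,y_0]$ we have $\rho'>0$ and
\begin{equation}\label{eq:det}
\rho\kappa=y\rho'=2\det\Sigma/\Sigma_{11}.
\end{equation}
Moreover, $\rho(y_0)>1/35$.
\end{lemma}

\begin{proof}
In logarithmic coordinates, the gradient of $\log N$ at $(\zeta(y),y)$ is $(1/2,\rho/2)$. Differentiating in $\log y$ gives $\Sigma_{11}\,y\zeta'/\zeta+\Sigma_{12}=0$ and $\Sigma_{12}\,y\zeta'/\zeta+\Sigma_{22}=y\rho'/2$. This proves \eqref{eq:det}, and hence $\rho'>0$.

Now take $y=y_0$. Since $2m-1\le4s-1$, equation \eqref{eq:saddle} gives $1-\zeta\le4y\partial_yN-J$. Also $J\ge2y_0\zeta^2$. Hence
\[
\rho(y_0)\ge\frac{1-\zeta+J}{2(1+\zeta+J)}\ge\frac12-\frac{\zeta}{1+\zeta+\zeta^2/32}.
\]
At $z=0.915$ we have $\Phi(z,y_0)\ge z+6y_0z^2+40y_0^2z^3>1.0009$, so $\zeta<0.915$. The last expression in the display decreases on $[0,1]$, and at $0.915$ it exceeds $0.0286>1/35$.
\end{proof}

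We shall use the following standard form of Laplace's method.

\begin{lemma}\label{lem:laplace}
Let $d\in\{1,2\}$. Let $A_p,E_p$ be smooth complex functions on $[-\pi,\pi]^d$ which, with all their derivatives, are jointly continuous in $(p,\theta)$, for $p$ in a compact set. Put $S_p=-\operatorname{Hess}E_p(0)$, and assume that it is real if $d=2$. Suppose that, for every $p$,
\begin{enumerate}
\item $E_p(0)=1$ and $\nabla E_p(0)=0$;
\item $\operatorname{Re}S_p$ is positive definite, and $|E_p(\theta)|<1$ for $\theta\neq0$.
\end{enumerate}
Then, uniformly in $p$ and in the integer $\nu\ge1$, we have $\int|E_p|^\nu\,d\theta=O(\nu^{-d/2})$ and
\[
\frac1{(2\pi)^d}\int A_pE_p^\nu\,d\theta=\frac{A_p(0)+O(1/\nu)}{(2\pi\nu)^{d/2}\sqrt{\det S_p}}.
\]
If \textup{(1)} holds for all $p$, then \textup{(2)} is an open condition on $p$.
\end{lemma}

\begin{proof}
Taylor's formula near $\theta=0$, and compactness elsewhere, give $|E_p(\theta)|\le e^{-c|\theta|^2}$ for all $p$ near any parameter satisfying (2). This proves the first bound and the last claim, and it lets us discard the region $|\theta|>\nu^{-1/3}$. On the remaining region,
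\[
A_pE_p^\nu=e^{-\nu\theta^TS_p\theta/2}\Bigl(A_p(0)+(\text{an odd polynomial in }\theta)+O\bigl(|\theta|^2+\nu|\theta|^4+\nu^2|\theta|^6\bigr)\Bigr).
\]
The odd part integrates to zero, and the error term to $O(\nu^{-d/2-1})$.
\end{proof}

We first treat the polynomials $f_n(y)=\sum_rM_n^{(n-r)}y^r$.

\begin{theorem}\label{thm:poly}
There is $\delta>0$ such that, uniformly for $y\in[0,y_0]$ and for complex $|y|\le\delta$,
\[
f_n(y)=\cat_n\,H(y)\,e^{nG(y)}\bigl(1+O(1/n)\bigr).
\]
Consequently, \eqref{eq:mainq} holds with $R(q)=2\sqrt q\,e^{G(1/q)/2}$ and $c(q)=H(1/q)/\sqrt\pi$, and the complex zeros of all the meander polynomials lie in one bounded set.
\end{theorem}

\begin{proof}
By \eqref{eq:lagrange} and Cauchy's formula,
\[
f_n(y)=\frac{4^ne^{nG(y)}}{2n+1}\cdot\frac1{2\pi}\int_{-\pi}^\pi A_yE_y^n\,da,\qquad
A_y(a)=N(\zeta e^{ia},y),\qquad E_y(a)=e^{-ia}\frac{A_y(a)^2}{A_y(0)^2}.
\]
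Condition (1) of Lemma \ref{lem:laplace} is the saddle point equation, and $S_y=2\Sigma_{11}$. Condition (2) holds for $y\in[0,y_0]$, since $N$ has non-negative coefficients and contains $1+z$. It therefore holds for small complex $y$ as well. We obtain
\[
f_n(y)=\frac{4^ne^{nG}N}{(2n+1)\sqrt{4\pi n\Sigma_{11}}}\bigl(1+O(1/n)\bigr),
\]
which is the claim because $\cat_n=4^n\pi^{-1/2}n^{-3/2}(1+O(1/n))$. The consequences follow from $m_n(q)=q^nf_n(1/q)$. In particular, for large $n$ there is no zero with $|q|\ge1/\delta$.
\end{proof}

We can now prove the main result. By Lemma \ref{lem:rho}, the inverse function $\rho^{-1}$ is real-analytic on $[0,1/35]$.

\begin{theorem}\label{thm:uniform}
Formula \eqref{eq:main} holds uniformly for $0\le r\le n/35$, where, with $y=\rho^{-1}(\lambda)$,
\begin{equation}\label{eq:phi}
\phi(\lambda)=G(y)-\lambda+\lambda\log\frac{G'(y)}2,\qquad \psi(\lambda)=\frac{H(y)}{\sqrt{\kappa(y)}}.
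\end{equation}
\end{theorem}

\begin{proof}
For $r=0$ the formula is exact. Let $r\ge1$ and $y=\rho^{-1}(r/n)$. Since $r/y=nG'(y)$, we have $y=O(r/n)$, and the claim is equivalent to
\begin{equation}\label{eq:goal}
M_n^{(n-r)}=\cat_n\,e^{nG(y)}y^{-r}\,\frac{H(y)}{\sqrt{\kappa(y)}}\cdot\frac{r^re^{-r}}{r!}\bigl(1+O(1/n)\bigr).
\end{equation}
We distinguish two cases, according to a small constant $\delta$ which is fixed in the first one.

\emph{Case 1: $y\le\delta$.} Theorem \ref{thm:poly} and Cauchy's formula on the circle of radius $y$ give
\begin{equation}\label{eq:cauchy}
M_n^{(n-r)}=\cat_n\,e^{nG(y)}y^{-r}\cdot\frac1{2\pi}\int_{-\pi}^\pi H(ye^{ib})\,E_y(b)^r\bigl(1+O(1/n)\bigr)\,db,
\end{equation}
where now
\[
E_y(b)=\exp\Bigl(\frac{G(ye^{ib})-G(y)}{yG'(y)}-ib\Bigr).
\]
Treat $y$ for a moment as a complex variable independent of $r$. The function $E_y(b)$ is holomorphic near $y=0$, with $E_0(b)=\exp(e^{ib}-1-ib)$. It satisfies condition (1) of Lemma \ref{lem:laplace}, with $S_y=\kappa(y)$. It satisfies (2) at $y=0$, and hence for $|y|\le\delta$ if $\delta$ is small. So the holomorphic function
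\[
L_r(y)=\frac{\sqrt{2\pi r\kappa(y)}}{H(y)}\cdot\frac1{2\pi}\int_{-\pi}^\pi H(ye^{ib})E_y(b)^r\,db
\]
is $1+O(1/r)$ on this disc, uniformly in $r\ge1$. By the Schwarz lemma,
\[
L_r(y)=L_r(0)+O(|y|/r).
\]
The value $L_r(0)=\sqrt{2\pi r}\,r^re^{-r}/r!$ is bounded away from zero. For our choice of $y$ we have $y/r=O(1/n)$, so $L_r(y)=L_r(0)(1+O(1/n))$. The error term inside the integral in \eqref{eq:cauchy} contributes $O(n^{-1}r^{-1/2})$, by Lemma \ref{lem:laplace}. This is also a relative error $O(1/n)$, and \eqref{eq:goal} follows.

\emph{Case 2: $\delta\le y\le y_0$.} Cauchy's formula in both variables of \eqref{eq:lagrange} gives
\[
M_n^{(n-r)}=\frac{4^ne^{nG(y)}y^{-r}}{2n+1}\cdot\frac1{4\pi^2}\iint A_yE_y^n\,da\,db,
\]
with $A_y(a,b)=N(\zeta e^{ia},ye^{ib})$ and $E_y(a,b)=e^{-ia-i\rho(y)b}A_y(a,b)^2/A_y(0,0)^2$. Condition (1) holds by the definitions of $\zeta$ and $\rho$, and $S_y=2\Sigma$. Condition (2) holds because $N$ contains the monomials $1$, $z$ and $z^2y$. By Lemma \ref{lem:laplace} and \eqref{eq:det},
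\[
M_n^{(n-r)}=\frac{4^ne^{nG}y^{-r}N}{8\pi n^2\sqrt{\det\Sigma}}\bigl(1+O(1/n)\bigr)
=\cat_n\,e^{nG}y^{-r}\frac{H}{\sqrt{2\pi r\kappa}}\bigl(1+O(1/n)\bigr).
\]
As $r\ge\rho(\delta)n$, Stirling's formula turns this into \eqref{eq:goal}.
\end{proof}

A uniformly random meandric system typically has a loop whose length is at least a positive power of $n$ \cite{BGP23}. At high density, all loops are short.

\begin{corollary}
There is a constant $C$ such that, for large $n$ and all $r\le n/35$, a uniformly random system of order $n$ and defect $r$ has no loop longer than $C\log n$, with probability at least $1-1/n$.
\end{corollary}

\begin{proof}
For $r=0$ all loops have length two. Let $r\ge1$ and $y=\rho^{-1}(r/n)$, and let $N_L$ be the truncation of $N$ at degree $L$ in $z$. By Proposition \ref{prop:LZ}, the number of systems with a piece of order greater than $L$ is
\[
\frac{[z^ny^r]\bigl(N^{2n+1}-N_L^{2n+1}\bigr)}{2n+1}\le[z^ny^r](N-N_L)N^{2n}\le(N-N_L)(\zeta(y),y)\,4^ne^{nG(y)}y^{-r}.
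\]
The points $(\zeta(y),y)$, $0\le y\le y_0$, form a compact subset of $\mathcal D$, so the first factor is $O(e^{-cL})$ for some $c>0$. By \eqref{eq:goal}, the probability of having such a piece is $O(n^2e^{-cL})$. Every loop lies in a piece, so it suffices to take for $L$ a large multiple of $\log n$.
\end{proof}

\begin{remark}\label{rem:sharp}
Formula \eqref{eq:mainq} fails at $q=1$, where $m_n(1)=\cat_n^2\sim16^n/(\pi n^3)$. Likewise, Theorem \ref{thm:A} is false with $4/5$ in place of $1/35$. Indeed, by \cite{FT23}, the defect of a uniformly random system, divided by $n$, converges in probability to a constant $\lambda_*\in[0.708,0.793]$. If \eqref{eq:main} held for $r/n$ near $\lambda_*$, then $M_n^{(n-r)}$ would be of order $n^{-2}e^{nh(r/n)}$ there, with $h$ smooth. The convergence in probability would force $h(\lambda_*)\ge\log16$. Taking $r=\lfloor\lambda_*n\rfloor$ would then give more than $\cat_n^2$ systems.
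\end{remark}

We close this section by comparing our argument with earlier ones. Fukuda and Nechita split \eqref{eq:LZ} into two moment-cumulant relations and extract one power of $y$ at a time. We keep their grading and their bound $m\le2s$, but use \eqref{eq:LZ} in one step. That a saddle point inside the domain of convergence produces the exponent $3/2$ is classical, see \cite[Chapters VII--IX]{FS09}. For meandric systems, this mechanism appears in the work of Duplantier and Guitter \cite{DuG25}, who give each irreducible piece an additional weight. We have no such weight, and the location of the saddle point has to be proved, which is the purpose of Section \ref{sec:growth}. The encoding of pairs of non-crossing pairings by tensor products of semicircular elements, used in that section, is also known, see \cite{Nic16,NZ18}.

\section{Explicit coefficients and the case \texorpdfstring{$r=7$}{r=7}}\label{sec:explicit}

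It remains to prove the numerical assertions of Theorems \ref{thm:A} and \ref{thm:B}. We use the values of $M_n^{(k)}$ in \cite[Table I]{DGG97}. Formula \eqref{eq:sum} gives, in turn,
\[
84=M_4^{(2)}=80+I_{4,2},\qquad 640=M_5^{(2)}=580+I_{5,3},\qquad 5894=M_6^{(3)}=5876+I_{6,3}.
\]
Hence
\begin{equation}\label{eq:J}
J=2z^2y+(8z^3+4z^4)y^2+(42z^4+60z^5+18z^6)y^3+O(y^4).
\end{equation}

\begin{proposition}
We have
\[
R(q)=2\sqrt q\Bigl(1+\frac1q+\frac3{2q^2}-\frac3{2q^3}+O(q^{-4})\Bigr),\qquad
\phi(\lambda)=\frac{\lambda^2}2-\frac{7\lambda^3}6+O(\lambda^4).
\]
In particular, $M_n^{(n-r)}\sim\cat_n\frac{(2n)^r}{r!}e^{r^2/(2n)}$ whenever $r=o(n^{2/3})$.
\end{proposition}

\begin{proof}
The quantity $e^{G(y)/2}$ is the critical value, in $u$, of
\[
\tfrac12e^{-u}N(e^{2u},y)=\cosh u+ye^{3u}+y^2(4e^{5u}+2e^{7u})+y^3(21e^{7u}+30e^{9u}+9e^{11u})+O(y^4).
\]
The critical point is $u=-3y+O(y^2)$, so evaluating at $u=-3y$ causes an error $O(y^4)$. This gives $e^{G/2}=1+y+\frac32y^2-\frac32y^3+O(y^4)$, and $G'/2=1+2y-8y^2+O(y^3)$. Thus $\rho^{-1}(\lambda)=\frac12\lambda-\frac12\lambda^2+O(\lambda^3)$. Differentiating \eqref{eq:phi} gives $\phi'(\lambda)=\log(G'(y)/2)=\lambda-\frac72\lambda^2+O(\lambda^3)$, and $\phi(0)=0$.
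\end{proof}

The next statement is the prediction \cite[Equation (2.5)]{DGG97}.

\begin{proposition}
For $r\ge2$,
\[
Q_r(n)=n^{2r-2}+(r-1)(3r+1)\,n^{2r-3}+\tfrac16(r-1)(27r^3-23r^2-65r-6)\,n^{2r-4}+\cdots.
\]
\end{proposition}

\begin{proof}
Only $k=r,r-1,r-2$ in \eqref{eq:Q} matter, and we compute these terms from \eqref{eq:J}. The term $k=r$ is
\[
\Pi=\prod_{i=r+1}^{2r-1}(n-i)(n+i+1)=n^{2r-2}+(r-1)n^{2r-3}+(r-1)\Bigl(\frac{r-2}2-\frac{r(7r+4)}3\Bigr)n^{2r-4}+\cdots.
\]
The two terms with $k=r-1$ add up to
\[
r(r-1)\Bigl(\frac2{n-2r+1}+\frac1{n+r+2}\Bigr)\Pi=r(r-1)\bigl(3n^{2r-3}+(6r-7)n^{2r-4}+\cdots\bigr).
\]
Since $J(1,y)=2y(1+6y+60y^2+\cdots)$, the terms with $k=r-2$ contribute
\[
\frac{r(r-1)}4\Bigl(60(r-2)+36\binom{r-2}2\Bigr)=\frac32r(r-1)(r-2)(3r+1)
\]
to the coefficient of $n^{2r-4}$. Adding the three contributions gives the result.
\end{proof}

By Theorem \ref{thm:closed}, $Q_r$ has integer coefficients whenever $r$ is a power of two. The polynomials listed in \cite{DGG97} for $r\le5$ have integer coefficients too. This does not hold in general.

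\begin{proposition}
The polynomial $Q_7$ does not belong to $\mathbb Z[n]$.
\end{proposition}

\begin{proof}
We have $Q_7(n)=\frac{7!}{2^7}\,a_nM_n^{(n-7)}$, where $a_n=(n-8)!\,(n+14)!/(2n)!$ and $v_2(7!/2^7)=-3$. The tabulated values give
\[
\begin{array}{c|ccccc}
n&8&9&10&11&12\\ \hline
M_n^{(n-7)}&110954&3772008&69323910&919032664&9871243896\\
v_2(M_n^{(n-7)})&1&3&1&3&3\\
v_2(a_n)&4&3&5&4&4\\
v_2(Q_7(n))&2&3&3&4&4
\end{array}
\]
Hence the fourth difference
\[
Q_7(12)-4Q_7(11)+6Q_7(10)-4Q_7(9)+Q_7(8)
\]
has $2$-adic valuation $2$. For a polynomial with integer coefficients, it would be divisible by $4!=24$.
\end{proof}

\end{document}
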